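\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{ucor}[utheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
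\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Position-dependent positivity preservers]{Schoenberg's theorem for position-dependent functions\\ and arbitrary sets of entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Schoenberg, Rudin and Herz, a function that preserves positive semidefiniteness when applied to every entry of matrices of every size is a power series with nonnegative coefficients. Guillot--Rajaratnam and Vishwakarma determined what happens when the function is kept away from the diagonal, or from diagonal blocks.

We allow a different function at each entry, with no regularity assumed, and an arbitrary set of forbidden entries, which may be refilled in any way. We prove that on $n\times n$ matrices every such preserver agrees to within $\eps$ with a sum of Schur multipliers composed with Hadamard powers, apart from $O(n)$ entries, at each matrix whose diagonal stays away from the boundary of the domain.

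For a single function this yields an exact classification over every family of patterns. The admissible functions are the locally bounded ones if the patterns have bounded degeneracy, and the absolutely monotonic ones if the patterns have unbounded strict vector chromatic number. In all other cases they are the absolutely convergent power series.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$. For $I\subseteq\F$, write $\Pn_n(I)$ for the set of $n\times n$ positive semidefinite matrices with entries in $I$, and put $\Pn_n:=\Pn_n(\F)$. The basic source of operations on $\Pn_n$ that act one entry at a time is the following.

\begin{theorem}[Schur \cite{Schur}]\label{schur}
If $A,C\in\Pn_n$, then $C\circ A:=(c_{ij}a_{ij})\in\Pn_n$.
\end{theorem}

Thus, subject to convergence, positivity is preserved by every map
\begin{equation}\label{model}
A\longmapsto\sum_{m,k\geq0}C_{m,k}\circ A^{\circ m}\circ\overline{A}^{\circ k},\qquad C_{m,k}\in\Pn_n.
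\end{equation}
\emph{When $\F=\R$, all series of this kind are understood to contain only the terms with $k=0$.} If one function acts on all entries in all dimensions, there are no other preservers.

\begin{theorem}[Schoenberg \cite{Sch}, Rudin \cite{Rud}, Herz \cite{Herz}; see also \cite{CR,FMP}]\label{classical}
Let $I=\{z\in\F:|z|<\rho\}$ with $0<\rho\leq\infty$, and let $f:I\to\F$. The following are equivalent:
\begin{itemize}
\item[1.] $f[A]:=(f(a_{ij}))\in\Pn_n$ for all $n\geq1$ and all $A\in\Pn_n(I)$.
\item[2.] $f(z)=\sum_{m,k\geq0}c_{m,k}z^m\overline z^k$ on $I$, with all $c_{m,k}\geq0$.
\end{itemize}
\end{theorem}

We call these functions \emph{absolutely monotonic}. In covariance estimation one often wants to leave some entries alone. Guillot and Rajaratnam \cite{GR} showed that sparing the diagonal still forces absolute monotonicity. Vishwakarma \cite{Vis} treated forbidden diagonal blocks, and found that a negative coefficient can then occur.

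\begin{theorem}[Vishwakarma \cite{Vis}]\label{vish}
Let $I$ be as above. For each $n\geq2$ fix a partition of $\{1,\dots,n\}$ into at least two blocks. Suppose that some block is not a singleton, and that the largest number of blocks is $K<\infty$. Applying $f:I\to\F$ to the entries outside the diagonal blocks, and leaving the others unchanged, preserves positivity in all dimensions if and only if $f(z)=cz$ with $-1/(K-1)\leq c\leq1$.
\end{theorem}

These results concern very symmetric patterns and at most two functions. They suggest a general problem.

\begin{question}\label{question}
What are the positivity preservers when each entry has its own function and the forbidden set is arbitrary? For which patterns does Theorem~\ref{classical} survive?
\end{question}

An exact answer to the first part would contain the preserver problem in fixed dimension. For a single function on $(0,\rho)$, that problem was solved only recently, by Bouthat and Guillot \cite{BG}. We show that nevertheless every preserver, in every dimension, is close to a map \eqref{model} outside a sparse set of entries (Theorem~\ref{A}). From this we answer the second part exactly (Theorem~\ref{B}). We also identify the constant $K$ of Theorem~\ref{vish} as a vector chromatic number (Theorem~\ref{C}).

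Several earlier results are close to ours. Series with positive definite kernels as coefficients describe positive definite functions on products with a sphere \cite{BP,GM}. In that setting each index may be repeated at will. In Question~\ref{question} each index occurs once, and this is the main difficulty. Bourgain \cite{Bou} proved that a subset of a product of two discrete sets is either $V$-Sidon or a set of analyticity for the tensor algebra. By Grothendieck's inequality, his theorem is a local, qualitative counterpart of the bipartite case of Theorem~\ref{B}. Barak, Hardt, Holenstein and Steurer \cite{BHHS} showed that basic semidefinite relaxations keep their value under subsampling. Lemma~\ref{sample} is a weighted statement of this kind, and its proof follows Bourgain in using a comparison principle for random processes. Finally, Guillot, Khare and Rajaratnam \cite{GKR} study matrices with prescribed zeros, and Damase and Pascoe \cite{DP1} study partial matrices with restricted values, all patterns being allowed at once.

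Section~\ref{main} states the results. Section~\ref{secA} proves Theorem~\ref{A}, and the last two sections derive the classifications from it.

\section{Main Results}\label{main}

Write $[n]:=\{1,\dots,n\}$ and $\D:=\{z\in\F:|z|\leq1\}$. Inner products are linear in the first variable. The entries on which functions act are recorded by a simple graph $G$ on $[n]$, whose edges we write as $ij$ with $i<j$.

\begin{defn}
\begin{enumerate}
\item[1.] A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $D$. The least such $D$ is its \emph{degeneracy}.
\item[2.] If $G$ has an edge, $\vartheta(G)$ is the least $\theta\geq2$ for which some matrix in $\Pn_n(\R)$ has diagonal entries $1$ and has the entry $-1/(\theta-1)$ at every edge. If $G$ has no edge, $\vartheta(G):=1$.
\end{enumerate}
\end{defn}

The number $\vartheta(G)$ is the strict vector chromatic number, which equals the Lov\'asz number of the complement \cite{KMS}. It is at most the chromatic number, as one sees by placing the colours at the vertices of a regular simplex. By repeatedly removing a vertex of least degree, a $D$-degenerate graph can be oriented with out-degrees at most $D$, and properly coloured with $D+1$ colours. In particular it has at most $Dn$ edges.

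\begin{defn}
A \emph{$G$-preserver} is a family of functions $f_{ij}:\D\to\F$, one for each edge of $G$, such that for every $A\in\Pn_n(\D)$ there is $B\in\Pn_n(\D)$ with $b_{ij}=f_{ij}(a_{ij})$ for all edges $ij$.
\end{defn}

The forbidden entries of $B$ may depend on all of $A$, and the $f_{ij}$ need not be measurable. Any map $A\mapsto(f_{ij}(a_{ij}))$ of $\Pn_n(\D)$ into itself gives a preserver for the complete graph.

\begin{utheorem}\label{A}
For $0<r<1$ and $0<\eps<1$ there is a number $D=D(r,\eps)$ with the following property. Let $n\geq1$, let $G$ be a graph on $[n]$, and let $(f_{ij})$ be a $G$-preserver. Then there are $C_{m,k}\in\Pn_n$, with $\sum_{m,k}(C_{m,k})_{ii}\leq1$ for all $i$, such that the functions
\[
p_{ij}(z):=\sum_{m,k\geq0}(C_{m,k})_{ij}\,z^m\overline z^k
\]
satisfy:
\begin{itemize}
\item[1.] For every $A\in\Pn_n(r\D)$, the edges with $|f_{ij}(a_{ij})-p_{ij}(a_{ij})|>\eps$ form a $D$-degenerate graph.
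\item[2.] For every $z\in r\D$, the edges with $|f_{ij}(z)-p_{ij}(z)|>\eps$ form a $D$-degenerate graph.
\end{itemize}
One can take $D\leq\exp\bigl(c(1-r)^{-3}\eps^{-5}\bigr)$ with an absolute constant $c$.
\end{utheorem}

The matrices $C_{m,k}$ do not depend on $A$. The bound $D$ does not depend on $n$, on $G$ or on the functions.

\begin{remark}
The two restrictions in Theorem~\ref{A} are necessary. Let $\eps<1/4$.
\begin{enumerate}
\item[1.] There can be linearly many exceptional edges. If $G$ is a perfect matching, any functions bounded by $1$ form a $G$-preserver. Take each $f_{ij}$ to be the indicator of $\{0\}$. The $p_{ij}$ are continuous, so at least half the edges are exceptional, either at the zero matrix or at a small positive constant matrix.
\item[2.] One cannot take $r=1$. For the complete graph, the indicator of $\{1\}$ is a preserver, since it maps $\Pn_n(\D)$ to matrices made of all-ones diagonal blocks, up to permutation. Now argue in the same way with constant matrices near the all-ones matrix.
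\end{enumerate}
\end{remark}

We turn to a single function, with a second function on the diagonal as in \cite{Vis}. From now on $I=\{z\in\F:|z|<\rho\}$ with $0<\rho\leq\infty$, and $\G$ is a family of finite graphs, at least one of which has an edge.

\begin{defn}
Let $f:I\to\F$ and $g:[0,\rho)\to\R$. The pair $(g,f)$ \emph{preserves positivity on $\G$} if, for every $G\in\G$, say on $[n]$, and every $A\in\Pn_n(I)$, there is $B\in\Pn_n$ such that
\[
b_{ii}=g(a_{ii})\ \text{ for all } i,\qquad b_{ij}=f(a_{ij})\ \text{ whenever $i$ and $j$ are adjacent.}
\]
We call $f$ \emph{admissible} for $\G$ if this holds for some $g$.
\end{defn}

\begin{utheorem}\label{B}
Exactly one of the following holds.
\begin{itemize}
\item[a.] The graphs in $\G$ have bounded degeneracy. Then $f$ is admissible if and only if it is bounded on compact subsets of $I$ and $f(\overline z)=\overline{f(z)}$.
\item[b.] The degeneracy is unbounded and $\vartheta$ is bounded on $\G$. Then $f$ is admissible if and only if
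\begin{equation}\label{series}
f(z)=\sum_{m,k\geq0}c_{m,k}z^m\overline z^k\ \text{ on } I,\qquad c_{m,k}\in\R,\qquad\sum_{m,k\geq0}|c_{m,k}|x^{m+k}<\infty\ \text{ for }0\leq x<\rho.
\end{equation}
\item[c.] $\vartheta$ is unbounded on $\G$. Then $f$ is admissible if and only if it is absolutely monotonic.
\end{itemize}
\end{utheorem}

For many families we can also find all possible $g$. For a $d$-regular graph with $d\geq1$ and least adjacency eigenvalue $\lambda_{\min}$, let $h(G):=1+d/|\lambda_{\min}|$ be its Hoffman bound. Write $c^{\pm}:=\max(\pm c,0)$, and agree that $\infty\cdot0=0$.

\begin{utheorem}\label{C}
Let $\G$ have unbounded degeneracy, and put $\theta:=\sup_{G\in\G}\vartheta(G)$. Suppose that $\theta\in\{2,\infty\}$, or that $\G$ contains regular graphs $G_1,G_2,\dots$ with degrees tending to infinity and $h(G_\ell)\to\theta$. The following are equivalent:
\begin{itemize}
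\item[1.] $(g,f)$ preserves positivity on $\G$.
\item[2.] $f$ has the form \eqref{series}, and
\begin{equation}\label{sharp}
g(x)\geq\sum_{m,k\geq0}\bigl(c_{m,k}^++(\theta-1)c_{m,k}^-\bigr)x^{m+k}\qquad\text{for all }x\in[0,\rho).
\end{equation}
\end{itemize}
\end{utheorem}

Table~\ref{table} lists examples. For $g(x)=x$ and $f(z)=cz$, condition \eqref{sharp} reads $-1/(\theta-1)\leq c\leq1$. This is the interval of Theorem~\ref{vish}. The last row shows that Theorem~\ref{classical} survives on sparse patterns with no short cycles. It uses the graphs of \cite{LPS}, which have $|\lambda_{\min}|\leq2\sqrt{d-1}$ and can have arbitrarily large girth.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Family $\G$ & Admissible $f$ & Condition on $g$\\
\hline
Trees, planar graphs & locally bounded, $f(\overline z)=\overline{f(z)}$ & not determined\\
Bipartite, unbounded degeneracy & \eqref{series} & \eqref{sharp} with $\theta=2$\\
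Complete $K$-partite graphs & \eqref{series} & \eqref{sharp} with $\theta=K$\\
Hamming graphs on $K$ symbols & \eqref{series} & \eqref{sharp} with $\theta=K$\\
Complete graphs & absolutely monotonic & $g\geq f$\\
Non-bipartite Ramanujan, $d\to\infty$ & absolutely monotonic & $g\geq f$\\
\hline
\end{tabular}
\medskip
\caption{Examples for Theorems~\ref{B} and~\ref{C}, with $K\geq2$ fixed.}\label{table}
\end{table}

Our last result concerns thresholding. The rigidity of a single thresholding function is studied in \cite{GR,DP2}. It persists when each entry is thresholded by its own rule, however the forbidden entries are repaired.

\begin{ucor}\label{Dcor}
Let $\F=\R$ and $\eta,r,\eps\in(0,1)$. There is $D'=D'(\eta,r,\eps)$ with the following property. If $(f_{ij})$ is a $G$-preserver and every $f_{ij}$ vanishes on $[-\eta,\eta]$, then for each $A\in\Pn_n([-r,r])$ at most $D'n$ edges have $|f_{ij}(a_{ij})|>\eps$.
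\end{ucor}

\section{Proof of Theorem~\ref{A}}\label{secA}

Fix a graph $G$ on $[n]$ with edge set $E$. The proof has three steps. We first show that, outside a sparse set of edges, one may act as if each index could be repeated. We use this to replace the $f_{ij}$ by Lipschitz functions, and then obtain the series by Fourier analysis.

\subsection{Small errors}

Call a function $e:E\to[0,\infty)$ \emph{$(\eps,D)$-small} if
\[
\sum_{ij\in E(H)}e_{ij}\leq\eps|E(H)|+D|V(H)|\qquad\text{for every subgraph $H$ of $G$.}
\]
The parameters add when functions are added, and an average of $(\eps,D)$-small functions is $(\eps,D)$-small.

\begin{lemma}\label{small}
The maximum of $L$ functions that are $(\eps,D)$-small is $(\eps,LD)$-small. If $e$ is $(\eps,D)$-small, the edges with $e_{ij}>2\eps$ form a $(2D/\eps)$-degenerate graph.
\end{lemma}

\begin{proof}
For the first claim, split the edges of $H$ according to which function attains the maximum. For the second, a subgraph $H$ made of such edges has $\eps|E(H)|\leq D|V(H)|$, so its average degree is at most $2D/\eps$.
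\end{proof}

\subsection{Repeating indices}

Let $\Lambda$ be a finite set of labels, and let $\mathcal B$ be the closed unit ball of $\F^{n|\Lambda|}$. Fix weights $\mu_{ij}=\mu_{ji}\geq0$ that vanish unless $i$ and $j$ are adjacent, and put $|\mu|:=\sum_{ij\in E}\mu_{ij}$. Fix also functions $M_{ij}:\Lambda^2\to\F$ with $|M_{ij}|\leq\mu_{ij}$ and $M_{ji}(t,s)=\overline{M_{ij}(s,t)}$. For probability measures $\nu_1,\dots,\nu_n$ on $\Lambda$, define
\[
\val(\nu_1,\dots,\nu_n):=\max_{w_i^s\in\mathcal B}\ \sum_{ij\in E}\E_{s\sim\nu_i,\,t\sim\nu_j}\re\bigl(M_{ij}(s,t)\langle w_i^s,w_j^t\rangle\bigr).
\]
Let $\upsilon$ be the uniform measure on $\Lambda$, and $\delta_s$ the point mass at $s$.

\begin{lemma}\label{sample}
Let $s_1,\dots,s_n\in\Lambda$ be independent and uniform. For every integer $T\geq1$,
\[
\E\val(\delta_{s_1},\dots,\delta_{s_n})\leq\val(\upsilon,\dots,\upsilon)+\frac{2|\mu|}{T}+4\sqrt T\sum_j\Bigl(\sum_i\mu_{ij}^2\Bigr)^{1/2}.
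\]
\end{lemma}

\begin{proof}
By considering a random colouring, we can split $[n]$ into classes $V_1,\dots,V_T$ so that the edges inside classes have total weight at most $|\mu|/T$. Deleting those edges changes each value by at most $|\mu|/T$. We may therefore assume that each class is an independent set, and must prove the inequality without the term $2|\mu|/T$.

Let $V$ be one class, fix any measures $\nu_j$ for $j\notin V$, and put $\lambda_j:=(\sum_{i\in V}\mu_{ij}^2)^{1/2}$. We claim that replacing the random point masses on $V$ by $\upsilon$ lowers the expected value by at most $4\sum_j\lambda_j$. Applying this to the classes one after another, and then using the Cauchy--Schwarz inequality over the classes, proves the lemma.

Let $w$ denote the vectors $w_j^t$ with $j\notin V$. For $i\in V$ put
\[
y_i^s(w):=\sum_{j\notin V}\E_{t\sim\nu_j}\overline{M_{ij}(s,t)}\,w_j^t.
\]
Maximizing first over the vectors attached to $V$ gives
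\[
\val(\nu_1,\dots,\nu_n)=\max_w\Bigl(R(w)+\sum_{i\in V}\E_{s\sim\nu_i}\|y_i^s(w)\|\Bigr),
\]
where $R$ collects the edges that miss $V$. So the loss is at most
\begin{equation}\label{symm}
\E\max_w\sum_{i\in V}\bigl(\|y_i^{s_i}(w)\|-\E_{s\sim\upsilon}\|y_i^s(w)\|\bigr)\leq2\,\E\max_w\sum_{i\in V}\xi_i\|y_i^{s_i}(w)\|,
\end{equation}
where the $\xi_i$ are independent uniform signs. This is the usual symmetrization: introduce an independent copy $s_i'$ of each $s_i$, and interchange the two when $\xi_i=-1$.

Now fix the $s_i$. For scalars $x=(x_j^t)_{j\notin V,\,t\in\Lambda}$ define
\[
\ell_i(x):=\re\sum_{j\notin V}\E_{t\sim\nu_j}\overline{M_{ij}(s_i,t)}\,x_j^t,\qquad
q(x):=\frac12\sum_{j\notin V}\lambda_j\,\E_{t\sim\nu_j}|x_j^t|^2,
\]
and put $\Sigma(\xi):=\sup_x\bigl(\sum_{i\in V}\xi_i|\ell_i(x)|-q(x)\bigr)$. This is finite, since every variable occurring in some $\ell_i$ occurs in $q$.

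Let $\gamma$ be a standard Gaussian vector in $\F^{n|\Lambda|}$, viewed as a real Euclidean space, and take $x_j^t=\langle w_j^t,\gamma\rangle$. Then $\|y_i^{s_i}(w)\|=\sqrt{\pi/2}\;\E_\gamma|\ell_i(x)|$ and $\E_\gamma|x_j^t|^2\leq2$. Hence, for every $w$,
\begin{equation}\label{gauss}
\sum_{i\in V}\xi_i\|y_i^{s_i}(w)\|\leq\sqrt{\pi/2}\,\Bigl(\Sigma(\xi)+\sum_j\lambda_j\Bigr).
\end{equation}
To bound $\E\Sigma$ we use the contraction argument of \cite[Chapter 4]{LT}. For real functions $a$ and $\ell$,
\[
\sup(a+|\ell|)+\sup(a-|\ell|)\leq\sup_{x,x'}\bigl(a(x)+a(x')+|\ell(x)-\ell(x')|\bigr)=\sup(a+\ell)+\sup(a-\ell).
\]
So the absolute values in $\E\Sigma$ can be removed one at a time. Completing squares then gives
\[
\E\Sigma\leq\E\sup_x\Bigl(\sum_{i\in V}\xi_i\ell_i(x)-q(x)\Bigr)
=\sum_{j:\,\lambda_j>0}\frac{\E_{t\sim\nu_j}\E_\xi\bigl|\sum_{i\in V}\xi_iM_{ij}(s_i,t)\bigr|^2}{2\lambda_j}\leq\frac12\sum_j\lambda_j.
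\]
By \eqref{symm} and \eqref{gauss}, the loss is at most $3\sqrt{\pi/2}\sum_j\lambda_j\leq4\sum_j\lambda_j$.
\end{proof}

In the next result, positivity is assumed only when each vertex carries one label. The conclusion concerns all labels at once.

\begin{prop}\label{repeat}
Let $(f_{ij})$ be a $G$-preserver and $0<\eps\leq1$. Let $v_i^s$, for $i\in[n]$ and $s\in\Lambda$, be vectors of norm at most $1$ in a Hilbert space over $\F$. Then there are $w_i^s\in\mathcal B$ such that
\[
e_{ij}:=\max_{s,t\in\Lambda}\bigl|f_{ij}(\langle v_i^s,v_j^t\rangle)-\langle w_i^s,w_j^t\rangle\bigr|
\]
is $(\eps,\,80|\Lambda|^6\eps^{-2})$-small.
\end{prop}

\begin{proof}
Put $K_{ij}(s,t):=f_{ij}(\langle v_i^s,v_j^t\rangle)$ and $\eta:=\eps/|\Lambda|^2$. The Gram matrices $W$ of families $(w_i^s)$ in $\mathcal B$ are the elements of $\Pn_{n|\Lambda|}(\D)$, a compact convex set. Define
\[
\bar e_{ij}(W):=\E_{s,t\sim\upsilon}\bigl|K_{ij}(s,t)-\langle w_i^s,w_j^t\rangle\bigr|.
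\]
This is convex in $W$, and $e_{ij}\leq|\Lambda|^2\bar e_{ij}$. So it suffices to find $W$ for which $\bar e(W)$ is $(\eta,80\eta^{-2})$-small.

By the minimax theorem \cite{Sion}, it is enough to find a suitable $W$ for each probability distribution on the subgraphs $H$. Given such a distribution, let $\mu_{ij}$ be the probability that $H$ contains the edge $ij$, and $\pi_j$ the probability that it contains the vertex $j$. Put $|\pi|:=\sum_j\pi_j$. We must show that
\begin{equation}\label{goal}
\min_W\sum_{ij\in E}\mu_{ij}\bar e_{ij}(W)\leq\eta|\mu|+80\eta^{-2}|\pi|.
\end{equation}
A second application of the minimax theorem shows that the left side equals
\[
\max_{|M_{ij}|\leq\mu_{ij}}\Bigl(\sum_{ij\in E}\E_{s,t\sim\upsilon}\re\bigl(M_{ij}(s,t)K_{ij}(s,t)\bigr)-\val(\upsilon,\dots,\upsilon)\Bigr).
\]
For any labels $s_1,\dots,s_n$, the Gram matrix of the $v_i^{s_i}$ lies in $\Pn_n(\D)$. By hypothesis there are $u_i\in\mathcal B$ with $\langle u_i,u_j\rangle=K_{ij}(s_i,s_j)$ on every edge. The sum in the last display is therefore at most $\E\val(\delta_{s_1},\dots,\delta_{s_n})$.

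Since $\mu_{ij}\leq\pi_j$, the Cauchy--Schwarz inequality gives
\[
\sum_j\Bigl(\sum_i\mu_{ij}^2\Bigr)^{1/2}\leq\sum_j\Bigl(\pi_j\sum_i\mu_{ij}\Bigr)^{1/2}\leq\sqrt{2|\pi||\mu|}.
\]
Apply Lemma~\ref{sample} with $T=\lceil4/\eta\rceil\leq5/\eta$. The left side of \eqref{goal} is at most
\[
\frac\eta2|\mu|+\sqrt{32T|\pi||\mu|}\leq\eta|\mu|+\frac{16T}{\eta}|\pi|,
\]
and \eqref{goal} follows.
\end{proof}

\subsection{Regularization}

Let $(f_{ij})$ be a $G$-preserver. Each $z\in\D$ is the $(i,j)$ entry of some matrix in $\Pn_n(\D)$, so $|f_{ij}|\leq1$. Extend the $f_{ij}$ by zero to all of $\F$. Fix $\sigma,\eps\in(0,1)$ and put $\delta:=\sigma\eps/9$.

We smooth the $f_{ij}$ by averaging over $Q:=[0,\delta)$ if $\F=\R$, or over $Q:=[0,\delta)+\sqrt{-1}\,[0,\delta)$ if $\F=\C$. As the functions may be non-measurable, we regard $Q$ as an abelian group under addition modulo $\delta$ in each real coordinate, and fix a translation-invariant mean $\mathsf m$ on its bounded functions. Every abelian group has such a mean. Define
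\[
\widetilde f_{ij}(z):=\mathsf m\bigl(b\mapsto f_{ij}(z+b)\bigr).
\]
By invariance and monotonicity, a strip of width $\omega$ in $Q$ parallel to a coordinate axis has mean $\omega/\delta$. Translation by $u$ and translation by $u$ modulo $\delta$ agree on $Q$ outside strips of total width at most $|\re u|+|\im u|$. Therefore
\begin{equation}\label{lip}
|\widetilde f_{ij}|\leq1,\qquad|\widetilde f_{ij}(z+u)-\widetilde f_{ij}(z)|\leq3|u|/\delta.
\end{equation}

\begin{lemma}\label{regular}
Let $a_{ij}=\langle x_i,y_j\rangle$, where all $x_i$ and $y_j$ have squared norm at most $1-\sigma$. Then $|f_{ij}(a_{ij})-\widetilde f_{ij}(a_{ij})|$ is $(3\eps,D_1)$-small, where $D_1:=160\cdot64^6\eps^{-14}$.
\end{lemma}

The lemma applies to every $A\in\Pn_n((1-\sigma)\D)$. It also applies to every constant array $a_{ij}=z$ with $|z|\leq1-\sigma$, by taking scalars $x_i,y_j$ of modulus $\sqrt{|z|}$.

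\begin{proof}
Since smallness is preserved by $\mathsf m$, it suffices to prove that for each $b\in Q$ the modulus of
\[
\Delta_{ij}:=f_{ij}(a_{ij}+b)-f_{ij}(a_{ij})
\]
is $(3\eps,D_1)$-small. Let $L$ be a power of $2$ with $16\eps^{-2}\leq L<32\eps^{-2}$, and let $S$ be an $L\times L$ Hadamard matrix. Its entries are $\pm1$ and its operator norm is $\sqrt L$. With $\mathbf e_1,\dots,\mathbf e_L$ orthonormal, put
\[
\alpha_s:=\sqrt\sigma\,\mathbf e_s,\qquad\beta_t:=\frac{\overline b}{\sqrt\sigma}\sum_{s=1}^L\frac{1+S_{st}}2\,\mathbf e_s.
\]
Both have squared norm at most $\sigma$, because $L|b|^2\leq2L\delta^2\leq\sigma^2$.

Apply Proposition~\ref{repeat} with $2L$ labels, written $s$ and $t'$ for $s,t\in[L]$, to the vectors $v_i^s:=x_i\oplus\alpha_s$ and $v_i^{t'}:=y_i\oplus\beta_t$. We have
\[
f_{ij}(\langle v_i^s,v_j^{t'}\rangle)=\frac{f_{ij}(a_{ij}+b)+f_{ij}(a_{ij})}2+\frac{\Delta_{ij}}2S_{st},
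\]
and this is within $e_{ij}$ of $\langle w_i^s,w_j^{t'}\rangle$. Multiply by $S_{st}/L^2$ and sum over $s$ and $t$. The sums $\sum_{s,t}S_{st}$ and $\sum_{s,t}S_{st}\langle w_i^s,w_j^{t'}\rangle$ both have modulus at most $L^{3/2}$. So
\[
|\Delta_{ij}|\leq4L^{-1/2}+2e_{ij}\leq\eps+2e_{ij}.
\]
As $e$ is $(\eps,80(2L)^6\eps^{-2})$-small, the lemma follows.
\end{proof}

\subsection{The power series}

We can now prove the first main result. Fourier analysis on high-dimensional cubes and tori is a familiar route to Theorem~\ref{classical}; see for instance \cite{DP1}.

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\sigma:=(1-r)/2$, and keep $\delta$ and $\widetilde f_{ij}$ as above. Set
\[
N:=\lceil(90/(\sigma\eps^2))^2\rceil,\qquad J:=\lceil180\pi/(\sigma\eps^2)\rceil,\qquad\kappa:=N^{-1/2}+2\pi/J\leq\eps\delta/5.
\]
Let $\T:=\{z\in\F:|z|=1\}$. Let $\Omega$ be the set of $J$th roots of unity if $\F=\C$, and $\Omega:=\T=\{\pm1\}$ if $\F=\R$.

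Apply Proposition~\ref{repeat} with $\Lambda=\Omega^N$ and $v_i^s=s/\sqrt N$. This gives vectors $w_i^s$ and an $(\eps,80|\Lambda|^6\eps^{-2})$-small function $e$. For $s\in\T^N$ let $[s]\in\Lambda$ be a nearest point, and expand $s\mapsto w_i^{[s]}$ in a Fourier series:
\[
w_i^{[s]}=\sum_\chi\widehat w_i(\chi)\,s^\chi.
\]
Here $\chi$ runs over $\Z^N$ if $\F=\C$, and over $\{0,1\}^N$ if $\F=\R$. Define
\[
(C_{m,k})_{ij}:=\sum\langle\widehat w_i(\chi),\widehat w_j(\chi)\rangle,
\]
the sum being over those $\chi$ whose positive coordinates add up to $m$ and whose negative coordinates add up to $-k$. Each $C_{m,k}$ is positive semidefinite. Parseval's identity gives $\sum_{m,k}(C_{m,k})_{ii}\leq1$.

Fix $z\in r\D$. Let $\omega_1,\dots,\omega_N\in\T$ be independent, with the following law. If $\F=\R$, they have mean $z$. If $\F=\C$, their density is the Poisson kernel at $z$, so that $\E\omega_l^m=z^m$ for $m\geq0$. Let $s\in\T^N$ be uniform and independent of $\omega$, and put $t_l:=s_l\overline{\omega_l}$. By Parseval's identity again,
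\begin{equation}\label{fourier}
\E\langle w_i^{[s]},w_j^{[t]}\rangle=\sum_\chi\langle\widehat w_i(\chi),\widehat w_j(\chi)\rangle\,\E\omega^\chi=p_{ij}(z).
\end{equation}
The random number $\zeta:=\langle[s],[t]\rangle/N$ is within $2\pi/J$ of $\frac1N\sum_l\omega_l$. Hence $\E|\zeta-z|\leq\kappa$, and the probability that $|\zeta|>1-\sigma$ is at most $\kappa/\sigma$.

Let $Z$ be the set of numbers $\langle s,t\rangle/N$, with $s,t\in\Lambda$, that have modulus at most $1-\sigma$. By Lemmas~\ref{small} and~\ref{regular},
\[
e'_{ij}:=\max_{z'\in Z}|f_{ij}(z')-\widetilde f_{ij}(z')|
\]
is $(3\eps,|\Lambda|^2D_1)$-small. Using \eqref{fourier} and then \eqref{lip}, we get
\[
|p_{ij}(z)-\widetilde f_{ij}(z)|\leq e_{ij}+\E|f_{ij}(\zeta)-\widetilde f_{ij}(z)|\leq e_{ij}+e'_{ij}+\frac{2\kappa}\sigma+\frac{3\kappa}\delta\leq e_{ij}+e'_{ij}+\eps.
\]
This bound holds for all $z\in r\D$, and its right side does not depend on $z$.

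Finally, let $(a_{ij})$ be a matrix in $\Pn_n(r\D)$ or a constant array with value in $r\D$. One more use of Lemma~\ref{regular} shows that $|f_{ij}(a_{ij})-p_{ij}(a_{ij})|$ is $(8\eps,D_2)$-small, where
\[
D_2:=80|\Lambda|^6\eps^{-2}+(|\Lambda|^2+1)D_1.
\]
By Lemma~\ref{small}, the edges on which it exceeds $16\eps$ form a $D_2/(4\eps)$-degenerate graph. Replacing $\eps$ by $\eps/16$ proves both assertions. The bound on $D$ follows from $\log|\Lambda|\leq N\log J=O(\sigma^{-3}\eps^{-5})$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

We begin with two constructions of preservers.

\begin{lemma}\label{sparse}
Let $G$ be $D$-degenerate, with $D\geq1$ an integer. Let $\phi_1,\dots,\phi_n>0$, and let $b_{ij}\in\F$ satisfy $|b_{ij}|\leq\phi_i\phi_j$ for all edges $ij$. Then these entries extend to a matrix in $\Pn_n$ with diagonal entries $2D\phi_i^2$.
\end{lemma}

\begin{proof}
Put $b_{ji}:=\overline{b_{ij}}$. Orient $G$ with out-degrees at most $D$, and colour it properly with $D+1$ colours. For each ordered pair $(\alpha,\beta)$ of distinct colours, define vectors in $\F^n$ as follows. A vertex $j$ of colour $\beta$ receives $\phi_j\mathbf e_j$. A vertex $i$ of colour $\alpha$ receives $\sum_jb_{ij}\phi_j^{-1}\mathbf e_j$, summed over its out-neighbours $j$ of colour $\beta$. All other vertices receive $0$.

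Let $u_i$ be the direct sum of the vectors that $i$ receives. Then $\langle u_i,u_j\rangle=b_{ij}$ for adjacent $i$ and $j$, and $\|u_i\|^2\leq2D\phi_i^2$. Take the Gram matrix of the $u_i$ and increase its diagonal as needed.
\end{proof}

The second construction is due to Krivine \cite{Kri} for bipartite graphs. Its extension by means of $\vartheta$ is in \cite{BOV}.

\begin{lemma}\label{suff}
Let $\theta=\sup_{G\in\G}\vartheta(G)$. If \eqref{series} and \eqref{sharp} hold, then $(g,f)$ preserves positivity on $\G$.
\end{lemma}

\begin{proof}
Let $f^\pm$ be the series with coefficients $c_{m,k}^\pm$. If $\theta=\infty$, then $f^-=0$, and we take $B=f[A]$. Otherwise, for $G\in\G$ there is $X\in\Pn_n(\R)$ with unit diagonal and with the entry $-1/(\theta-1)$ at every edge: take a convex combination of the identity and a matrix attaining $\vartheta(G)$. Put
\[
B:=f^+[A]+(\theta-1)\,X\circ f^-[A].
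\]
In both cases $B\in\Pn_n$ by Theorem~\ref{schur}, and $b_{ij}=f(a_{ij})$ for adjacent $i$ and $j$. By \eqref{sharp}, the diagonal of $B$ can be increased to $g(a_{ii})$.
\end{proof}

For the converse, suppose that $(g,f)$ preserves positivity on $\G$. Testing on one edge shows that
\begin{equation}\label{edge}
f(\overline z)=\overline{f(z)},\qquad|f(z)|\leq g(x)\quad\text{whenever }|z|\leq x<\rho.
\end{equation}
Suppose that $0<x<\rho$ and $g(x)>0$, and put
\[
f_x(z):=f(xz)/g(x),\qquad z\in\D.
\]
Placing $f_x$ on every edge gives a $G$-preserver for each $G\in\G$. Indeed, given $A\in\Pn_n(\D)$, increase its diagonal entries to $1$, multiply by $x$, apply the hypothesis, and divide by $g(x)$.

Let $\W$ be the set of series $\sum\gamma_{m,k}z^m\overline z^k$ with $\gamma_{m,k}\in\F$ and $\sum|\gamma_{m,k}|\leq1$. It is compact under coefficientwise convergence. On $\W$, this convergence implies uniform convergence on $r\D$ for each $r<1$. The coefficients of such a series are determined by its values near $0$. The functions $p_{ij}$ of Theorem~\ref{A} lie in $\W$, since $2|c_{ij}|\leq c_{ii}+c_{jj}$ for every $(c_{ij})\in\Pn_n$.

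\begin{lemma}\label{analytic}
If $\G$ has unbounded degeneracy and $(g,f)$ preserves positivity on $\G$, then $f$ has the form \eqref{series}, and $\sum_{m,k}|c_{m,k}|x^{m+k}\leq g(x)$ for all $x\in[0,\rho)$.
\end{lemma}

\begin{proof}
Fix $x\in(0,\rho)$ with $g(x)>0$. Let $r,\eps\in(0,1)$, let $S\subseteq r\D$ be finite, and put $D:=D(r,\eps)$. A union of $|S|$ graphs that are $D$-degenerate is $2|S|D$-degenerate, by counting edges in subgraphs. Choose $G\in\G$ with larger degeneracy than this. By Theorem~\ref{A}(2), some edge $ij$ satisfies $|f_x(z)-p_{ij}(z)|\leq\eps$ for all $z\in S$.

Thus the closed sets $\{p\in\W:|p(z)-f_x(z)|\leq\eps\}$, for $|z|<1$ and $\eps>0$, have the finite intersection property. By compactness, $f_x$ agrees on the open unit disc with an element of $\W$. So $f$ has an expansion on $\{|z|<x\}$ with $\sum|c_{m,k}|x^{m+k}\leq g(x)$. If $g(x)=0$, the same holds by \eqref{edge}.

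By uniqueness the coefficients do not depend on $x$. They are real by \eqref{edge}, which also gives the inequality at $x=0$.
\end{proof}

The next lemma adapts the repetition argument of \cite{GR} to an arbitrary graph.

\begin{lemma}\label{theta}
If $\vartheta$ is unbounded on $\G$ and $(g,f)$ preserves positivity on $\G$, then $f$ is absolutely monotonic.
\end{lemma}

\begin{proof}
Let $A\in\Pn_L(I)$ and $v\in\F^L$, and let $G\in\G$ be a graph on $[n]$ with an edge. For each $\mathbf s\in[L]^n$ the matrix $(a_{s_is_j})$ lies in $\Pn_n(I)$. Let $B^{\mathbf s}$ be a matrix provided for it by the hypothesis. Average the positive semidefinite matrices $(\overline{v_{s_i}}\,b^{\mathbf s}_{ij}\,v_{s_j})$ over all $\mathbf s$.

The average has the real entry $\gamma:=L^{-2}v^*f[A]v$ at every edge, and the diagonal entries $\tau:=L^{-1}\sum_s|v_s|^2g(a_{ss})$. Taking real parts and using the definition of $\vartheta$, we get $\gamma\geq-\tau/(\vartheta(G)-1)$. Neither $\gamma$ nor $\tau$ depends on $G$, so $\gamma\geq0$. Hence $f[A]\in\Pn_L$ for all $L$ and $A$, and Theorem~\ref{classical} applies.
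\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A $D$-degenerate graph has $\vartheta\leq D+1$, so exactly one of the three cases occurs.

In case (a), necessity is \eqref{edge}. For sufficiency put $\phi(x):=1+\sup_{|z|\leq x}|f(z)|$. If $A\in\Pn_n(I)$, then $|a_{ij}|\leq\max(a_{ii},a_{jj})$, and so $|f(a_{ij})|\leq\phi(a_{ii})\phi(a_{jj})$. By Lemma~\ref{sparse}, the function $g=2D\phi^2$ works.

In cases (b) and (c), necessity follows from Lemmas~\ref{analytic} and~\ref{theta} respectively. Sufficiency follows from Lemma~\ref{suff}, with $g$ equal to the right side of \eqref{sharp}.
\end{proof}

\section{Proofs of Theorem~\ref{C} and Corollary~\ref{Dcor}}

\begin{proof}[Proof of Theorem~\ref{C}]
$(2)\implies(1)$ is Lemma~\ref{suff}.

$(1)\implies(2)$: Lemma~\ref{analytic} gives \eqref{series}, and it gives \eqref{sharp} when $\theta=2$. Together with Lemma~\ref{theta}, it also settles $\theta=\infty$. So suppose that $\theta<\infty$ and that the regular graphs $G_\ell$ exist.

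At $x=0$, apply the hypothesis to the zero matrix. This gives $g(0)\geq f(0)$, and $g(0)\geq-(\vartheta(G)-1)f(0)$ for every $G\in\G$, which is \eqref{sharp}. If $x>0$ and $g(x)=0$, then all coefficients vanish by Lemma~\ref{analytic}. So fix $x>0$ with $g(x)>0$.

Let $G\in\G$ be $d$-regular on $[n]$, with adjacency matrix $Y$. Apply Theorem~\ref{A} to $f_x$, and average the $p_{ij}$ over the $nd$ ordered pairs of adjacent vertices. The result is
\[
p(z)=\sum_{m,k\geq0}\gamma_{m,k}z^m\overline z^k,\qquad\gamma_{m,k}:=\frac{\tr(YC_{m,k})}{nd}\in\R.
\]
Put $\tau_{m,k}:=\tr(C_{m,k})/n$, so that $\sum\tau_{m,k}\leq1$. The spectrum of $Y$ lies in $[\lambda_{\min},d]$, which gives $-\tau_{m,k}/(h(G)-1)\leq\gamma_{m,k}\leq\tau_{m,k}$. Therefore
\begin{equation}\label{hoffman}
\sum_{m,k\geq0}\bigl(\gamma_{m,k}^++(h(G)-1)\gamma_{m,k}^-\bigr)\leq1.
\end{equation}

Now $p_{ji}(z)=\overline{p_{ij}(\overline z)}$ and $f_x(z)=\overline{f_x(\overline z)}$. Applying Theorem~\ref{A}(2) at $z$ and at $\overline z$, we see that $|p_{ij}(z)-f_x(z)|\leq\eps$ for all but $2Dn$ ordered adjacent pairs. On the remaining pairs the difference is at most $2$. Hence
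\[
|p(z)-f_x(z)|\leq\eps+4D(r,\eps)/d\qquad\text{for all }z\in r\D.
\]
Let $r\to1$ and $\eps\to0$, and let $G$ run through the $G_\ell$ so quickly that $D(r,\eps)/d\to0$. The resulting series $p\in\W$ converge to $f_x$ on the open unit disc. By compactness of $\W$, their coefficients converge to $c_{m,k}x^{m+k}/g(x)$. Fatou's lemma applied to \eqref{hoffman} gives \eqref{sharp}.
\end{proof}

To check Table~\ref{table}, note that $h(G)\leq\vartheta(G)$ for a regular graph. This follows from $\tr(YX)\geq n\lambda_{\min}$, with $X$ a matrix attaining $\vartheta(G)$. The complete $K$-partite graph with parts of size $\ell$, and the Hamming graph on words of length $\ell$ in $K$ symbols, both have degree $\ell(K-1)$, least eigenvalue $-\ell$ and chromatic number $K$. So $h=\vartheta=K$ for them. In the last two rows, $h\to\infty$.

\begin{proof}[Proof of Corollary~\ref{Dcor}]
We may assume that $\eta\leq r$. The only element of $\W$ that vanishes on $[-\eta,\eta]$ is $0$. By compactness there are a finite set $S\subseteq[-\eta,\eta]$ and $\eps'\in(0,\eps/2]$ such that every $p\in\W$ with $|p|\leq\eps'$ on $S$ has $|p|\leq\eps/2$ on $[-r,r]$.

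Apply Theorem~\ref{A} with $\eps'$ in place of $\eps$, using part (2) at each point of $S$ and part (1) at $A$. Outside at most $(|S|+1)D(r,\eps')n$ edges, we have $|p_{ij}|\leq\eps'$ on $S$ and $|f_{ij}(a_{ij})-p_{ij}(a_{ij})|\leq\eps'$. On each of these other edges, $|f_{ij}(a_{ij})|\leq\eps$.
\end{proof}

Three matters remain open. The bound on $D(r,\eps)$ has not been optimized. For a general family of unbounded degeneracy with $2<\theta<\infty$, Lemmas~\ref{suff} and~\ref{analytic} determine how large $g$ must be only up to a factor $\theta-1$. Finally, our test matrices have entries of both signs, so the proofs do not cover the domain $(0,\rho)$.

\end{document}
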